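# Large-data scattering for the Schrödinger–Debye system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering for the Schrödinger–Debye system has been known only for small data, with spatial weights in dimensions two and three. In dimension two we prove scattering for all focusing $L^2\times L^2$ data below the ground-state mass, which is optimal, and for all radial defocusing $L^2\times L^2$ data. In dimensions three and four we determine exactly which focusing solutions at or below the ground-state energy scatter. We also prove a weak form of soliton resolution for bounded solutions.

## 1. Introduction

For $1\le d\le4$ and $\lambda=\pm1$ we study
$$iu_t+\Delta u=vu,\qquad v_t+v=\lambda|u|^2,\qquad (u,v)|_{t=0}=(u_0,v_0),\tag{SD}$$
where $x\in\mathbb R^d$, $t\ge0$ and $v$ is real. The usual form $iu_t+\frac12\Delta u=uv$, $\mu v_t+v=\lambda|u|^2$ reduces to (SD) on passing to $(\sqrt\mu\,u,\mu v)(\mu t,\sqrt{\mu/2}\,x)$. Our results therefore cover every $\mu>0$.

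Put $z=v_t=\lambda|u|^2-v$. The mass $M=\|u\|_2^2$ is conserved. The energy
$$E(u,v)=\int|\nabla u|^2+v|u|^2-\tfrac\lambda2v^2=\|\nabla u\|_2^2+\tfrac\lambda2\|u\|_4^4-\tfrac\lambda2\|z\|_2^2$$
obeys the known identity (see [COS, CS])
$$E(t)=E(0)+\lambda D(t),\qquad D(t):=\int_0^t\|z(s)\|_2^2\,ds.\tag{1}$$

A solution *scatters* if it is global, $e^{-it\Delta}u(t)$ converges in $L^2$ to some $u_+$, and $\|v(t)\|_2\to0$. It is *bounded* if $\|u(t)\|_{H^1}$ is bounded on its maximal interval $[0,T^*)$. We write $\Sigma=\{f\in H^1:xf\in L^2\}$.

### Previous results

The best scattering results I know are those of Correia and Oliveira [CO]. They prove scattering for small data in $\Sigma\times H^1$ when $d=2,3$, and for small data in $L^2\times L^2$, $H^1\times H^1$ or $\Sigma\times H^1$ when $d=4$. They also prove small-data modified scattering when $d=1$. Small solutions of infinite mass are studied in [CF].

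For large data, global existence is known for $d=1$ [CM] and $d=2$ [COS, CG]. In the focusing case with $d=3,4$, Corcho and Silva [CS] prove global existence under smallness conditions on $M^{4-d}E$ and $\nabla u_0$. For radial negative-energy data in $d=4$, they show that blow-up or unboundedness of high Sobolev norms occurs as $\mu\to0$. None of these large-data results gives scattering.

### New results

For $d\le3$, let $Q$ be the positive radial $H^1$ solution of $\Delta Q+Q^3=Q$. For $d=4$, let $W=(1+|x|^2/8)^{-1}$.

**Theorem A.** *Let $d=2$ and $(u_0,v_0)\in L^2\times L^2$. The solution scatters in each of the following cases:*

1. *$\lambda=-1$ and $\|u_0\|_2<\|Q\|_2$;*
2. *$\lambda=1$ and $u_0,v_0$ are radial.*

There is no condition on the size or sign of $v_0$. The solution $(e^{it}Q,-Q^2)$ shows that the threshold in part 1 is optimal.

For $d=3,4$ set $y(f)=\|f\|_2^{4-d}\|\nabla f\|_2$ and $\mathcal E=M^{4-d}E$. Let $y_*=y(Q)$ if $d=3$ and $y_*=\|\nabla W\|_2$ if $d=4$. The ground-state value of $\mathcal E$ is $\mathcal E_*=(1-\frac2d)y_*^2$.

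**Theorem B.** *Let $d\in\{3,4\}$, $\lambda=-1$, $(u_0,v_0)\in H^1\times L^2$ and $\mathcal E(0)\le\mathcal E_*$.*

1. *If $y(u_0)<y_*$, the solution scatters.*
2. *If $y(u_0)=y_*$, then $d=3$, $u=e^{i\theta+i\kappa^2t}\kappa Q(\kappa(x-x_0))$ for some $\theta,\kappa,x_0$, and $v=-|u|^2$.*
3. *If $y(u_0)>y_*$, then $\sup_{t<T^*}\|\nabla u(t)\|_2=\infty$.*

The threshold energy is included. Thus the exceptional threshold solutions of the cubic NLS in $\mathbb R^3$ [DR] have no analogue here.

**Theorem C.** *Consider a bounded solution with data in $H^1\times L^2$. It is global, and the following hold.*

1. *If $\lambda=1$, it scatters when $d=2,3,4$, and $\|u(t)\|_\infty\to0$ when $d=1$.*
2. *Let $\lambda=-1$ and $d\le3$. Then $\|v(t)+|u(t)|^2\|_2\to0$. Every sequence $t_n\to\infty$ has a subsequence along which*
$$\lim_{l\to J}\limsup_{n\to\infty}\Big\|u(t_n)-\sum_{j=1}^l\varphi_j(\cdot-x_{j,n})\Big\|_4=0.$$
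*Here $0\le J\le\infty$, $|x_{j,n}-x_{k,n}|\to\infty$ for $j\ne k$, and $\varphi_j\in H^1\setminus\{0\}$ solves $\Delta\varphi_j+|\varphi_j|^2\varphi_j=\omega_j\varphi_j$ with $\omega_j>0$.*
3. *In part 2, $J\le M/\|Q\|_2^2$ if $d=2$, and $J^2\le\mathcal E(0)/\mathcal E_*$ if $d=3$. If $d=3$, either the solution scatters or $J\ge1$ for every sequence.*

*When $d=1$ and $\lambda=-1$, every solution with data in $H^1\times L^2$ is bounded.*

**Theorem D.** *Let $d\in\{2,3,4\}$ and $\lambda=\pm1$.*

1. *For every $v_0\in L^2$ there is $\varepsilon(v_0)>0$, uniform for small $\|v_0\|_2$, such that $\|u_0\|_2<\varepsilon(v_0)$ implies scattering.*
2. *The following holds for the scattering solutions given by part 1 and by Theorems A–C. If $u_0\in H^1$, then $e^{-it\Delta}u(t)\to u_+$ in $H^1$. If also $v_0\in H^1$, then $\|v(t)\|_{H^1}\to0$. If in addition $u_0\in\Sigma$, then $e^{-it\Delta}u(t)\to u_+$ in $\Sigma$, and $\|u(t)\|_p\lesssim t^{-\sigma}$ whenever $2\le p<\infty$ and $\sigma=d(\frac12-\frac1p)\le1$.*

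Theorem D contains the scattering theorems of [CO] for $d=2,3,4$, with scattering in $\Sigma$ understood in this usual sense.

**Scope.** For large defocusing data other than those of Theorem A, scattering is conditional on boundedness. In Theorem C we do not show that the profiles are independent of the sequence, or that the remainder is a free wave. We do not refine the one-dimensional modified scattering of [CO].

**Method.** By (1), bounded solutions have $z\in L^2_{t,x}$. As in LaSalle's invariance principle, their limits are then NLS solutions with time-independent modulus, and we show that these are rigid. The thresholds in Theorem B are those of the NLS theory [KM, DHR], whose scattering theorems we do not use. For Theorem A we combine Dodson's theorems with the Moreau–Yosida regularization of $E$, which plays the role of the modified energy in the I-method.

We use the sharp inequalities [We, Kw, Ta]
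$$\|f\|_4^4\le2\|Q\|_2^{-2}\|f\|_2^2\|\nabla f\|_2^2\quad(d=2),\qquad \|f\|_2^{2(4-d)}\|f\|_4^4\le\tfrac4d\,y_*^{2-d}y(f)^d\quad(d=3,4).\tag{2}$$
Their optimizers are the multiples of translates and dilates of $Q$, or of $W\notin L^2$ when $d=4$.

## 2. Linear theory and a scattering criterion

Let $q=8/d$ and $a=4/(4-d)\in(1,\infty]$, so that $\frac1a+\frac2q=1$. Put
$$X(I)=C_b(I;L^2)\cap L^q(I;L^4),\qquad Y(I)=L^{q'}(I;L^{4/3}).$$
The pair $(q,4)$ is Strichartz admissible [KT], and $\|V\psi\|_Y\le\|V\|_{L^aL^2}\|\psi\|_{L^qL^4}$.

With $\mathcal Kg(t)=\int_0^te^{-(t-s)}g(s)\,ds$, we have $v=e^{-t}v_0+\lambda\mathcal K|u|^2$. Young's inequality gives
$$\|\mathcal K(fg)\|_{L^aL^2}\lesssim\|f\|_{L^qL^4}\|g\|_{L^qL^4}.\tag{3}$$
This holds on $[0,\infty)$ if $d\ge2$, because then $q/2\le a$. If $d=1$ it holds on $[0,1]$.

Splitting $V$ into a bounded part and a part small in $L^2$ gives, uniformly for $V$ in a compact subset of $L^2$,
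$$\int|V||\phi|^2\le\tfrac12\|\nabla\phi\|_2^2+C\|\phi\|_2^2.\tag{4}$$

**Lemma 1.** *Let $V\in C(I;L^2)$ be real. Assume that $I$ is compact, or that $I=[0,\infty)$, $V\in L^aL^2$ and $\|V(t)\|_2\to0$.*

*(a) The problem $i\psi_t+\Delta\psi=V\psi+F$, $\psi(t_0)=f$, has a unique solution in $X(I)$, and $\|\psi\|_X\le C_V(\|f\|_2+\|F\|_Y)$. If $d\le3$, or if $\|V\|_{L^aL^2}$ is small, $C_V$ depends only on a bound for that norm. Mass is conserved if $F=0$.*

*(b) If $F=0$, $f\in H^1$ and $V_t\in L^1_{loc}L^2$, then $\psi\in C(I;H^1)$, and $h_\psi=\int|\nabla\psi|^2+V|\psi|^2$ satisfies*
$$h_\psi(t)=h_\psi(t_0)+\int_{t_0}^t\!\!\int V_t|\psi|^2.\tag{5}$$

*Proof.* (a) Cut $I$ into finitely many intervals on each of which $V$ is the sum of a term small in $L^aL^2$ and a term small in $L^1L^\infty$. The second term is needed only for $d=4$, where continuity of $V$ provides the splitting. Apply Strichartz estimates on each interval. Mass conservation follows by mollifying $V$.

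(b) We may assume $I$ is compact. Let $V_k$ be spatial mollifications of $V$, and $\psi_k$ the corresponding solutions, for which (5) is classical. By (4) and Gronwall's inequality, $\psi_k$ is bounded in $L^\infty H^1$. By (a), $\psi_k\to\psi$ in $X$. Hence $|\psi_k(t)|^2\rightharpoonup|\psi(t)|^2$ in $L^2$ for each $t$.

Lower semicontinuity gives (5) with "$\le$". Exchanging $t$ and $t_0$ gives equality. It follows that $\|\nabla\psi\|_2$ is continuous, and so $\psi$ is continuous in $H^1$. ∎

**Local theory.** Apply Lemma 1 with $V=e^{-t}v_0$ and $F=\lambda u\,\mathcal K|u|^2$. By (3), the resulting map is a contraction on a small ball of $L^q([0,T];L^4)$, provided the solution with $F=0$ is small in that norm. This holds for small $T$. Thus any data in $L^2\times L^2$ generate a unique maximal solution, with $u\in X([0,T])$ for all $T<T^*$. The proviso also holds for $T=\infty$ if $d\ge2$ and $\|u_0\|_2<\varepsilon(v_0)$.

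Since $q\ge2$, we have $z\in L^1_{loc}L^2$. Lemma 1(b) therefore shows that $H^1$ regularity of $u$ persists and that (1) holds.

If $T^*<\infty$, then $u\notin L^2([0,T^*);L^4)$. Otherwise $v$ would extend continuously to $T^*$, so would $u$ by Lemma 1, and we could restart there. In particular, bounded solutions are global.

**Lemma 2.** *If $d\ge2$ and $u\in L^q([0,T^*);L^4)$, then the solution scatters and the conclusions of Theorem D(2) hold.*

*Proof.* By the above, $T^*=\infty$. Since $|u|^2\in L^{q/2}L^2$, we have $v\in L^aL^2$ and $\|v(t)\|_2\to0$. Thus $vu\in Y([0,\infty))$, which gives scattering.

*Convergence in $H^1$.* Let $u_0\in H^1$. By (5),
$$|h_u'|\le\|u\|_4^4+\|v\|_2\|u\|_4^2.$$
The last term is integrable, and $\|u\|_4^4\lesssim\|u\|_4^q(1+\|u\|_{H^1}^2)$. By (4) and Gronwall's inequality, $u\in L^\infty H^1$. Since $2a\ge q$, it follows that $z\in L^aL^2$.

Let $\psi_n$ solve the linear equation with potential $v$ and $\psi_n(n)=e^{in\Delta}u_+$. By Lemma 1(a), $\psi_n\to u$ in $X([0,\infty))$. Hence (5) gives
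$$h_{\psi_n}(0)\to\|\nabla u_+\|_2^2-\int_0^\infty\!\!\int z|u|^2.$$
By (4) and lower semicontinuity, $h_u(0)$ is at most this limit. So $\lim\|\nabla u(t)\|_2^2=\lim h_u(t)\le\|\nabla u_+\|_2^2$. The weak convergence $e^{-it\Delta}u(t)\rightharpoonup u_+$ in $H^1$ is therefore strong.

*An auxiliary estimate.* Put $\alpha(t)=\|u(t)\|_4$. Suppose $g\in X([0,\infty))$ satisfies
$$(i\partial_t+\Delta)g=vg+b\tilde u,\qquad\|\tilde u(t)\|_4=\alpha(t),\qquad\|b\|_2\le\beta+2\mathcal K(\alpha\|g\|_4).$$
Choose $0=T_0<\dots<T_m=\infty$ with $\|\alpha\|_{L^q(T_{j-1},T_j)}\le\eta$. Let $\xi_j=\|g\|_{X([0,T_j))}$ and $\xi_0=0$. Lemma 1 and Young's inequality give
$$\xi_j\lesssim\|g(0)\|_2+\|\beta\|_{L^a}+\xi_{j-1}+\eta\xi_j.$$
Taking $\eta$ small, we obtain
$$\|g\|_X+\|(i\partial_t+\Delta)g\|_Y\lesssim\|g(0)\|_2+\|\beta\|_{L^a}.\tag{6}$$

*Derivatives.* Let also $v_0\in H^1$. Apply (6) with $\tilde u=u(t,x+h)$, $g=\tilde u-u$ and $\beta=e^{-t}|h|\|\nabla v_0\|_2$. Dividing by $|h|$ gives $\nabla u\in L^qL^4$. Therefore
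$$\|\nabla v(t)\|_2\le e^{-t}\|\nabla v_0\|_2+2\mathcal K(\alpha\|\nabla u\|_4)(t)\to0.$$

*Weights.* Let also $u_0\in\Sigma$. Take $\tilde u=e^{ih\cdot x-it|h|^2}u(t,x-2th)$, $g=\tilde u-u$ and $b=v(t,x-2th)-v(t,x)$. Writing $t=(t-s)+s$ in the memory integral, as in [CO], we may take
$$\beta(t)=2|h|te^{-t}\|\nabla v_0\|_2+4|h|\int_0^t(t-s)e^{-(t-s)}\alpha(s)\|\nabla u(s)\|_4\,ds.$$
The right side of (6) is then $O(|h|)$. Dividing by $|h|$ and letting $h\to0$ shows that $\Gamma u=(x+2it\nabla)u$ lies in $L^\infty L^2$ and that $(i\partial_t+\Delta)\Gamma u\in Y$. Hence $xe^{-it\Delta}u=e^{-it\Delta}\Gamma u$ converges in $L^2$. Finally, the Gagliardo–Nirenberg inequality for $e^{-i|x|^2/4t}u$ gives $\|u\|_p\lesssim t^{-\sigma}\|u\|_2^{1-\sigma}\|\Gamma u\|_2^\sigma$. ∎

This proves Theorem D, since every scattering statement below is obtained through Lemma 2.

## 3. NLS solutions with stationary modulus

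**Lemma 3.** *Let $U\in C([0,\infty);L^2_{loc})\cap L^\infty L^4$ with $\nabla U\in L^\infty L^2$. If $d\le3$, assume also $U\in L^\infty L^2$. Suppose that $iU_t+\Delta U=\lambda|U|^2U$ in distributions and that $|U|$ is independent of $t$. Then $\varphi=U(0)$ satisfies*
$$\|\nabla\varphi\|_2^2=-\tfrac{\lambda d}4\|\varphi\|_4^4.\tag{7}$$
*In particular $\varphi=0$ if $\lambda=1$. If $d\le3$ and $\varphi\ne0$, then $\Delta\varphi+|\varphi|^2\varphi=\omega\varphi$ for some $\omega>0$.*

*Proof.* Write $R(x)=|U(t,x)|$.

*Step 1: regularity.* The difference $g=U(t,x+h)-U(t,x)$ lies in $L^\infty L^4$ and satisfies
$$\|g\|_{L^\infty L^2}\lesssim|h|,\qquad|(i\partial_t+\Delta)g|\lesssim(R^2+R^2(\cdot+h))|g|.$$
Split $R^2$ into a bounded part and a part small in $L^2$. On unit time intervals, Strichartz estimates give $\|g\|_{L^qL^4}\lesssim|h|$. Thus $\nabla U\in L^q_{loc}L^4$. The equation for $\nabla U$ then gives $\nabla U\in C([0,\infty);L^2)$.

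*Step 2: proof of (7).* For real $\chi\in C_c^\infty$, the local virial identity reads
$$0=\frac{d^2}{dt^2}\int\chi|U|^2=4\operatorname{Re}\int\partial_{jk}\chi\,\partial_jU\,\partial_k\bar U-\int\Delta^2\chi\,R^2+\lambda\int\Delta\chi\,R^4.$$
It is justified by mollifying in $x$, since $|U|^2U\in L^\infty L^{4/3}$ and $U,\nabla U\in L^q_{loc}L^4$. By continuity the right side vanishes at $t=0$.

Take $\chi=r^2\chi_0(x/r)$ with $\chi_0=|x|^2$ on the unit ball, and let $r\to\infty$. The middle term is $O(r^{d/2-2}\|R^2\|_{L^2(|x|\ge r)})=o(1)$, and (7) follows.

*Step 3: a single-valued phase.* Now let $d\le3$ and $\varphi\neq0$, so that $\lambda=-1$. Since $U(t)\in W^{1,4}$ for almost every $t$, the function $R$ is continuous, bounded, and tends to zero at infinity. Let $\Omega=\{R>0\}$.

On a ball $B\Subset\Omega$, the unimodular function $\zeta(t)=U(t)/\varphi$ is continuous in $t$ with values in $H^1(B)$. The real field $A=-i\bar\zeta\nabla\zeta$ is curl free, because $\nabla\zeta=iA\zeta$ implies
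$$\partial_jA_k-\partial_kA_j=2\operatorname{Im}(\partial_j\bar\zeta\,\partial_k\zeta)=0.$$
So $A=\nabla\theta_0$ with $\theta_0$ of mean zero. Then $\zeta e^{-i\theta_0}$ is constant in $x$ and continuous in $t$. Lifting this constant, we get $\theta\in C([0,\infty);H^1(B))$ with $\zeta=e^{i\theta}$ and $\theta(0)=0$.

Such a lift is unique on every ball, since a $2\pi\mathbb Z$-valued $H^1$ function on a ball is constant. The local lifts therefore patch together: $U(t)=e^{i\theta(t)}\varphi$ on $\Omega$, with $\theta(t)\in H^1_{loc}(\Omega)$.

*Step 4: the phase is locally constant.* Fix $t$. By the continuity equation, the field
$$G=\operatorname{Im}(\bar U\nabla U)(t)-\operatorname{Im}(\bar\varphi\nabla\varphi)\in L^2$$
is divergence free. On $\Omega$ it equals $R^2\nabla\theta$.

Let $\eta\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Testing against $\eta(R/\epsilon)\arctan\theta\in H^1(\mathbb R^d)$ gives
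$$\int\eta(R/\epsilon)\frac{R^2|\nabla\theta|^2}{1+\theta^2}\lesssim\int_{\epsilon\le R\le2\epsilon}(|\nabla U(t)|+|\nabla\varphi|)|\nabla R|.$$
The right side tends to $0$ with $\epsilon$. So $U(t)=c_l(t)\varphi$ on each component $\Omega_l$ of $\Omega$. Testing the equation inside $\Omega_l$ shows that $c_l'$ is a constant multiple of $c_l$. Hence $c_l=e^{i\omega_lt}$ with $\omega_l$ real.

*Step 5: there is only one frequency.* We have $U(t)=e^{-itH}\varphi$ with $H=-\Delta-R^2$. Fix $\omega=\omega_l$. By the mean ergodic theorem, $T^{-1}\int_0^Te^{-i\omega t}U(t)\,dt$ converges to an element of $\ker(H+\omega)$.

By dominated convergence, this element equals $\varphi$ on the components with $\omega_k=\omega$, and zero elsewhere. The potential is bounded, so by unique continuation [RS] a nonzero eigenfunction cannot vanish on a nonempty open set. Thus all $\omega_k$ equal $\omega$, and $U=e^{i\omega t}\varphi$. Finally, (7) gives $\omega\|\varphi\|_2^2=(1-\frac d4)\|\varphi\|_4^4>0$. ∎

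## 4. Bounded solutions: Theorems B and C

Consider a bounded solution. Then $v$ and $z$ are bounded in $L^2$, so $E$ is bounded. By (1), $D(\infty)<\infty$.

Call a sequence $t_n\to\infty$ *good* if
$$\sup_{\tau>0}\frac1\tau\int_{t_n}^{t_n+\tau}\|z\|_2^2\,dt\to0.$$
Along a good sequence $\|z(t_n)\|_2\to0$, by continuity of $z$. For any $s_n\to\infty$ there is a good sequence with $t_n\in[s_n,s_n+1]$. This follows from the weak $(1,1)$ maximal inequality applied to $\|z\|_2^21_{[s_n,\infty)}$.

If $d\le3$, every sequence is good. Indeed, $u$ is Lipschitz in $H^{-1}$ and bounded in $H^1$, hence uniformly continuous in $L^4$. So $z$ is uniformly continuous in $L^2$, and $\|z(t)\|_2\to0$.

We use the profile decompositions of [HK] for $d\le3$ and [G] for $d=4$. Let $f_n$ be bounded in $H^1$. Along a subsequence there are $J\in\{0,1,\dots,\infty\}$, points $x_{j,n}$ and scales $r_{j,n}>0$ such that $r_{j,n}f_n(x_{j,n}+r_{j,n}\,\cdot)\rightharpoonup\varphi_j\ne0$ in $L^4$ for each $j$, and
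$$\lim\|f_n\|_4^4=\sum_{j=1}^J\|\varphi_j\|_4^4,\qquad\sum_{j=1}^J\|\nabla\varphi_j\|_2^2\le\lim\|\nabla f_n\|_2^2.\tag{8}$$
For $d\le3$ we have in addition $r_{j,n}=1$, $\sum\|\varphi_j\|_2^2\le\liminf\|f_n\|_2^2$, and the separation and $L^4$ convergence stated in Theorem C(2). For $d=4$, each sequence $(r_{j,n})_n$ is bounded, because the rescaled function has $L^2$ norm $r_{j,n}^{-1}\|f_n\|_2$.

**Lemma 4.** *If $t_n$ is good, every profile of $u(t_n)$ satisfies the conclusions of Lemma 3.*

*Proof.* Drop the index $j$ and set
$$(U_n,V_n,Z_n)(t,x)=(r_nu,\,r_n^2v,\,r_n^2z)(t_n+r_n^2t,\,x_n+r_nx).$$
The norms $\|\nabla u\|_2$, $\|u\|_4$, $\|v\|_2$ and $\|z\|_2$ are unchanged by this rescaling. Also $i\partial_tU_n+\Delta U_n=V_nU_n$, so $\partial_tU_n$ is bounded in $H^{-1}$. Along a subsequence, $U_n\to U$ locally uniformly in time with values in $L^p_{loc}$, for every $p<4$. Moreover $U(0)=\varphi$.

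Since $t_n$ is good, $Z_n\to0$ in $L^2([0,T];L^2)$ for each $T$. Since $r_n$ is bounded,
$$\|V_n(t)-V_n(0)\|_2\le\int_{t_n}^{t_n+r_n^2t}\|z\|_2\,ds\to0.$$
Now pass to the limit in $V_n=\lambda|U_n|^2-Z_n$ and in the equation. We find that $|U|$ is independent of time and that $U$ solves the cubic NLS. ∎

For $\lambda=-1$, (7) and (8) give $\lim\|u(t_n)\|_4^4\le\frac4d\lim\|\nabla u(t_n)\|_2^2$ along the subsequence. Hence
$$E(\infty)\ge\Big(1-\frac2d\Big)\lim\|\nabla u(t_n)\|_2^2.\tag{9}$$
By (2) and (7), each profile satisfies
$$\|\varphi_j\|_2\ge\|Q\|_2\quad(d=2),\qquad y(\varphi_j)\ge y_*\quad(d=3,4).\tag{10}$$

**Lemma 5.** *Let $d\in\{3,4\}$. If a bounded solution has $\|u(t_n)\|_4\to0$ along every good sequence, then it scatters.*

*Proof.* Given $s_n\to\infty$, choose a good sequence $t_n\in[s_n,s_n+1]$. Then $\|v(t_n)\|_2\to0$ and
$$\|v(s_n)-v(t_n)\|_2^2\le D(\infty)-D(s_n)\to0.$$
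So $\|v(t)\|_2\to0$. Let $\xi=\|u\|_{L^q([T,T'];L^4)}$ with $T$ large.

If $d=4$, Strichartz estimates give $\xi\lesssim M^{1/2}+\xi\sup_{t\ge T}\|v\|_2$, so $\xi$ is bounded uniformly in $T'$.

If $d=3$, then $\epsilon=\sup_{t\ge T}\|u\|_4$ is small, and on $[T,T']$
$$\|v\|_{L^4L^2}\lesssim\|v(T)\|_2+\|u\|_{L^8L^4}^2\le\|v(T)\|_2+\epsilon^{4/3}\xi^{2/3}.$$
Thus $\xi\lesssim M^{1/2}+\|v(T)\|_2\,\xi+\epsilon^{4/3}\xi^{5/3}$, and a continuity argument bounds $\xi$ uniformly in $T'$. In both cases Lemma 2 applies. ∎

**Proof of Theorem C.** If $\lambda=1$, Lemma 4 shows that there are no profiles. This proves part 1 for $d=3,4$ by Lemma 5, and for $d=1$ by interpolation with the $H^1$ bound. For $d=2$, part 1 follows from $D(\infty)<\infty$, Lemma 6 below and Lemma 2.

Part 2 follows from Lemma 4 and $\|z(t)\|_2\to0$.

The bound on $J$ for $d=2$ follows from (10). For $d=3$, (10) and Cauchy–Schwarz give $Jy_*\le\lim y(u(t_n))$, so (9) gives $J^2\mathcal E_*\le\mathcal E(0)$.

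Also, for $d=3$ each profile has $\|\varphi_j\|_4^4\ge c:=4y_*^2/(3M)$. The set of limit points of $\|u(t)\|_4^4$ as $t\to\infty$ is connected and lies in $\{0\}\cup[c,\infty)$. Either it is $\{0\}$ and Lemma 5 applies, or $J\ge1$ for every sequence.

Finally, if $d=1$ and $\lambda=-1$, then $E(0)\ge\|u_x\|_2^2-CM^{3/2}\|u_x\|_2$, which gives boundedness. ∎

**Proof of Theorem B.** Assume $u_0\ne0$ and write $y(t)=y(u(t))$. By (1) and (2),
$$\mathcal E_*\ge\mathcal E(0)\ge\mathcal E(t)\ge g(y(t))+\tfrac12M^{4-d}\|z(t)\|_2^2,\qquad g(y)=y^2-\tfrac2dy_*^{2-d}y^d.$$
Note that $g(y_*)=\mathcal E_*$.

Suppose $y(t_0)=y_*$ for some $t_0$. Then equality holds throughout at $t_0$. So $z=0$ on $[0,t_0]$, and $u(t_0)$ optimizes (2). This forces $d=3$ and $u(t_0)=e^{i\theta}\kappa Q(\kappa(\cdot-x_0))$. Since $v=-|u(t_0)|^2$ on $[0,t_0]$, uniqueness shows that the solution is the standing wave. This proves part 2. It also shows that in parts 1 and 3, $y(t)-y_*$ never vanishes.

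In part 1 the solution is therefore bounded. If the hypothesis of Lemma 5 fails, some good sequence has a profile, and (10) gives $\lim y(t_n)\ge y_*$. In part 3, if the solution is bounded, the same inequality holds along a subsequence of any good sequence.

In either situation, (9) gives $\mathcal E(\infty)\ge\mathcal E_*$. Hence $\mathcal E\equiv\mathcal E_*$ and $z\equiv0$. Lemma 3 now applies to $u$ itself and yields $\mathcal E(0)=(1-\frac2d)y(0)^2$. So $y(0)=y_*$, a contradiction. ∎

## 5. Dimension two: the regularized energy

From now on $d=2$ and the data lie only in $L^2\times L^2$. We assume that $\lambda=1$, or that $\lambda=-1$ and $M<\|Q\|_2^2$. The quantity $D(T)$ is finite for $T<T^*$. Implicit constants may depend on the solution, but never on $T$ or $N$.

We use two results on the equation $iU_t+\Delta U=\lambda|U|^2U$.

- **Spacetime bound** [D1, D2]. Under the above assumption there is $A=A(M)$ such that every solution of mass $M$ has $\|U\|_{L^4_{t,x}}\le A$.
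- **Stability** [TVZ, §3]. For each $A'$ there is $\delta>0$ with the following property. Suppose that $\|u\|_{L^4_{t,x}}\le A'$ and $\|iu_t+\Delta u-\lambda|u|^2u\|_{L^{4/3}_{t,x}}\le\delta$ on an interval. Then the exact solution $U$ with the same initial value satisfies $\|u-U\|_{L^4_{t,x}}\le1$ there.

**Lemma 6.** *For $T<T^*$, we have $\int_0^T(\|u\|_4^4+\|u\|_6^3+\|v\|_2^2)\,dt\lesssim1+D(T)$.*

*Proof.* The function $u$ solves the NLS with error $-zu$. Take $A'=A+2$ and $\eta=\delta/A'$. Let $I$ be an interval with $\|z\|_{L^2(I\times\mathbb R^2)}\le\eta$.

We claim $\|u\|_{L^4(I\times\mathbb R^2)}\le A'$. Otherwise this norm equals $A+2$ on a subinterval, where stability bounds it by $A+1$.

Consequently $v=\lambda|u|^2-z$ is bounded in $L^2(I\times\mathbb R^2)$, and Strichartz estimates bound $u$ in $L^3(I;L^6)$. At most $1+D(T)/\eta^2$ such intervals are needed to cover $[0,T]$. ∎

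By Lemmas 2 and 6, Theorem A reduces to showing that $D$ is bounded. Since $E$ may be infinite, we use instead
$$E_N(u,v)=\min_{\phi\in H^1}\big\{E(\phi,v)+N^2\|u-\phi\|_2^2\big\}.$$

Suppose $\|v\|_2\le c_0N$, where $c_0$ is a small absolute constant. Then $H=-\Delta+v$ is self-adjoint with domain $H^2$, and $H\ge-N^2/2$ by (2). Let $\mathcal R=(N^2+H)^{-1}$. The minimizer is $\psi=N^2\mathcal Ru$, and
$$E_N=N^2M-N^4\langle\mathcal Ru,u\rangle-\tfrac\lambda2\|v\|_2^2.$$

The kernel of $G_N=(N^2-\Delta)^{-1}$ has $L^1$ norm $N^{-2}$ and $L^2$ norm $CN^{-1}$. Since $\psi=N^2G_Nu-G_N(v\psi)$, Young's inequality gives, for $2\le p\le6$,
$$\|\psi\|_p\le2\|u\|_p,\qquad\|\psi-N^2G_Nu\|_p\lesssim N^{-1}\|v\|_2\|u\|_p.\tag{11}$$

**Lemma 7.** *Suppose $\|v(t)\|_2\le c_0N$ on $[0,T]$, and put $B(T)=\int_0^T\|u-\psi\|_4^4\,dt$. Then*
$$|E_N(T)-E_N(0)-\lambda D(T)|\lesssim(1+D(T))^{3/4}B(T)^{1/4}.$$

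*Proof.* We have $u\in CL^2\cap C^1H^{-2}$ and $iu_t=Hu$. The operator $\mathcal R(t):L^2\to H^2$ is absolutely continuous in $t$, with $\mathcal R'=-\mathcal Rz\mathcal R$. So $\langle\mathcal Ru,u\rangle$ may be differentiated by the product rule. The contribution of $u_t$ is $2\operatorname{Re}\langle-iHu,\mathcal Ru\rangle$, which vanishes because $H\mathcal R$ is bounded and self-adjoint. Hence
$$E_N'=\int z(|\psi|^2-\lambda v)=\lambda\|z\|_2^2+\int z(|\psi|^2-|u|^2).$$
Integrate in time and apply Hölder's inequality, (11) and Lemma 6. ∎

**Proof of Theorem A(1).** Fix $m\in(M,\|Q\|_2^2)$. By (2), if $\|\phi\|_2^2\le m$ then
$$E(\phi,v)\ge\gamma\|v\|_2^2,\qquad\gamma=\tfrac12\big(1-m/\|Q\|_2^2\big)>0.$$
Let $\delta<\min(c_0,\sqrt m-\sqrt M)$ be small, and suppose that on $[0,T]$
$$\|v\|_2\le\delta N,\qquad\|u-\psi\|_2\le\delta.\tag{12}$$
By (11), both inequalities hold strictly at $t=0$ when $N$ is large.

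The inequality $\|f\|_4^4\le\|f\|_2\|f\|_6^3$, together with (11) and Lemma 6, gives $B(T)\lesssim\delta(1+D(T))$. Fix $\delta$, independently of $N$, so that the error in Lemma 7 is at most $\frac12(1+D(T))$. Since $\|\psi\|_2^2\le m$, we obtain
$$\gamma\|v(T)\|_2^2+N^2\|u(T)-\psi(T)\|_2^2+\tfrac12D(T)\le E_N(0)+\tfrac12.\tag{13}$$

For every $\phi\in H^1$ we have $\limsup_NN^{-2}E_N(0)\le\|u_0-\phi\|_2^2$. So the right side of (13) is $o(N^2)$. For one large fixed $N$, (13) therefore strictly improves (12). By continuity, (12) and (13) hold for all $T<T^*$. Hence $D$ is bounded. ∎

## 6. Dimension two: the radial defocusing case

Here the energy increases, and we need a different way to control $B$. Let $P_\nu$, $\nu\in2^{\mathbb Z}$, be radial Littlewood–Paley projections to $\nu/2\le|\xi|\le2\nu$.

**Lemma 8.** *The following hold for radial functions on $\mathbb R^2$.*

*(a) $\||x|^{1/2}e^{it\Delta}f\|_{L^4L^\infty}\lesssim\|f\|_2$.*

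*(b) For bounded $I$, the map $f\mapsto e^{it\Delta}f$ is compact from $L^2_{rad}$ to $L^2(I;L^4)$.*

*(c) $\|P_\nu\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds\|_{L^2L^\infty}\lesssim\nu^{-1/10}\|F\|_{L^2L^{20/19}}$.*

*Proof.* (a) This estimate is from [KTV]. On radial functions the propagator has kernel
$$(4\pi it)^{-1}e^{i(|x|^2+|x'|^2)/4t}J_0(|x||x'|/2t)=O\big((|t||x||x'|)^{-1/2}\big),$$
where $J_0$ is the Bessel function. Apply $TT^*$ and the Hardy–Littlewood–Sobolev inequality.

(b) Local smoothing and the Aubin–Lions lemma give compactness in $L^2(I\times\{|x|<r\})$. Interpolation with the $L^3L^6$ Strichartz bound gives compactness in $L^2(I;L^4(|x|<r))$. By (a) and mass conservation, the $L^8L^4(|x|>r)$ norm is $O(r^{-1/4}\|f\|_2)$.

(c) By scaling, take $\nu=1$. As in [KT], decompose $\{s<t\}$ into a subset of $\{|t-s|\le2\}$ and Whitney squares $I\times I'$. Here $|I|=|I'|=r=2^j\ge1$, $\operatorname{dist}(I,I')\ge r$, and each interval occurs boundedly often. The part near the diagonal is bounded by Schur's test in time. It remains to bound the operator
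$$\mathcal TF=1_I(t)\int_{I'}P_1e^{i(t-s)\Delta}F(s)\,ds$$
by a negative power of $r$.

Factor $\mathcal T=S_I\tilde S_{I'}^*$, where $S_If=1_Ie^{it\Delta}P_1f$, and $\tilde S$ is defined with a fattened projection. Both factors satisfy
$$\|S_If\|_{L^2L^\infty}\lesssim r^{1/8}\|f\|_2,\qquad\|1_{|x|>r/8}S_If\|_{L^2L^\infty}\lesssim r^{-1/4}\|f\|_2.$$
The first bound follows from the $L^{8/3}L^8$ Strichartz estimate and the Bernstein and Hölder inequalities. The second follows from (a).

Where both spatial variables have size at most $r/8$, the kernel of $\mathcal T$ is $O(r^{-10})$ by nonstationary phase. Hence $\mathcal T:L^2L^1\to L^2L^\infty$ has norm $O(r^{-1/8})$.

By Bernstein's inequality, $\mathcal T:L^2L^2\to L^2L^\infty$ has norm $O(r)$. Interpolating with weights $\frac9{10}$ and $\frac1{10}$ gives the norm $O(r^{-1/80})$ on $L^2L^{20/19}$. This is summable in $j$. ∎

**Lemma 9.** *If $\lambda=1$ and the data are radial, then $\sup_{t<T^*}\|v(t)\|_2<\infty$.*

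*Proof.* Suppose not. Choose increasing times $t_n$ with $A_n:=\|v(t_n)\|_2=\max_{[0,t_n]}\|v\|_2\to\infty$. Set
$$(U_n,V_n)(t,x)=(A_n^{-1}u,\,A_n^{-2}v)(t_n+A_n^{-2}t,\,A_n^{-1}x).$$
These functions are radial and satisfy
$$i\partial_tU_n+\Delta U_n=V_nU_n,\qquad\partial_tV_n=A_n^{-2}(|U_n|^2-V_n).$$
Moreover $\|U_n\|_2^2=M$, and $\|V_n(t)\|_2\le\|V_n(0)\|_2=1$ for $t\le0$.

*A lower bound.* Fix $T$. By Lemma 1, $U_n$ is bounded in $L^4([-T,0]\times\mathbb R^2)$. Hence $V_n(t)-V_n(0)\to0$ in $L^2$, uniformly on $[-T,0]$. Integrating $\frac d{dt}\|V_n\|_2^2$ and using $\|V_n(0)\|_2\ge\|V_n(-T)\|_2$, we get
$$\int_{-T}^0\!\int V_n|U_n|^2\ge\int_{-T}^0\|V_n\|_2^2\,dt=T-o(1).\tag{14}$$

*Passage to the limit.* Along a subsequence, $V_n(0)\rightharpoonup V$ and $U_n(0)\rightharpoonup f$ in $L^2$. In $v=e^{-t}v_0+\mathcal K|u|^2$, the first term tends to zero in $L^2$ after rescaling. The second is nonnegative and has $L^1$ norm at most $M$, and the rescaling preserves both properties. So $V$ is radial, $V\ge0$, and $V\in L^1\cap L^2$.

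Cut $[-T,0]$ into intervals $I_k$ of length at most $\tau$. On each of them,
$$\|V_nU_n\|_{L^{4/3}(I_k\times\mathbb R^2)}\le\tau^{1/2}\|U_n\|_{L^4(I_k\times\mathbb R^2)}.$$
Thus $U_n$ is within $C_T\tau^{1/2}$, in $L^4_{t,x}$, of a function that is a radial free solution of mass $M$ on each $I_k$. By Lemma 8(b), $(U_n)$ is precompact in $L^2([-T,0];L^4)$.

We may therefore pass to the limit in Duhamel's formula. By the uniqueness in Lemma 1, the limit is $e^{-itH}f$ with $H=-\Delta+V$. From (14),
$$\frac1T\int_{-T}^0\!\int V|e^{-itH}f|^2\ge1\qquad\text{for every }T>0.\tag{15}$$

*$H$ has no radial eigenfunction.* Eigenvalues $\le0$ are excluded by $V\ge0$. Suppose $H\phi=k^2\phi$ with $k>0$ and $\phi$ radial. Then $g=r^{1/2}\phi(r)$ solves $-g''+bg=k^2g$, where $b=V-\frac1{4r^2}$ is integrable on $(\epsilon,\infty)$ for every $\epsilon>0$.

The function $\Phi=|g'|^2+k^2|g|^2$ satisfies $|\Phi'|\le k^{-1}|b|\Phi$. So $\Phi$ either vanishes identically or has a positive limit at infinity. Since $\phi\in H^1$, $\Phi$ is integrable on $(1,\infty)$. Hence $\phi=0$.

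*The contradiction.* The RAGE theorem [RS] states that the time averages of $\|Ce^{-itH}g\|_2^2$ tend to zero if $C$ is compact and $g$ is orthogonal to all eigenfunctions. The operator $V^{1/2}(H+1)^{-1}$ is Hilbert–Schmidt, because $V\in L^1$ and $H$ has domain $H^2$. So the left side of (15) tends to zero as $T\to\infty$ for every radial $f\in H^2$.

By Lemma 1 on unit intervals, that left side is $O(\|f\|_2^2)$ uniformly for $T\ge1$. By density it tends to zero for every radial $f\in L^2$. This contradicts (15). ∎

**Proof of Theorem A(2).** By Lemma 9, Lemma 7 applies for all $T<T^*$ once $N$ is large. Lemmas 6 and 9 give
$$\|vu\|_{L^2([0,T];L^{20/19})}^2\le\int_0^T\|v\|_2^2\|u\|_{20/9}^2\,dt\lesssim\int_0^T\big(\|v\|_2^2+\|u\|_4^4\big)\,dt\lesssim1+D(T).$$

Let $w=u-e^{it\Delta}u_0$ and $\Lambda_N=1-N^2G_N$. We have $\|\Lambda_NP_\nu w\|_\infty\lesssim\min(1,\nu^2/N^2)\|P_\nu w\|_\infty$. Summing Lemma 8(c) over $\nu$ yields
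$$\int_0^T\|\Lambda_Nw\|_4^4\,dt\le4M\int_0^T\|\Lambda_Nw\|_\infty^2\,dt\lesssim N^{-1/5}(1+D(T)).$$

Now write $u-\psi=e^{it\Delta}\Lambda_Nu_0+\Lambda_Nw+(N^2G_Nu-\psi)$. Strichartz estimates, (11) and Lemma 6 give
$$B(T)\lesssim\big(\|\Lambda_Nu_0\|_2^4+N^{-1/5}+N^{-4}\big)(1+D(T)).$$
The first factor tends to zero as $N\to\infty$. Fix $N$ so large that the error in Lemma 7 is at most $\frac12(1+D(T))$ for all $T<T^*$.

Taking $\phi=0$ in the definition of $E_N$ shows that $E_N\le N^2M$. Therefore
$$\tfrac12D(T)\le N^2M-E_N(0)+\tfrac12\qquad(T<T^*).$$
So $D$ is bounded, and Lemmas 6 and 2 complete the proof. ∎
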